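# A short proof that every representation of a finite group is the homology of a hyperbolic 3-manifold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bartel and Page proved that every finite-dimensional rational representation of a finite group $G$ is the first homology of a closed hyperbolic 3-manifold with a free $G$-action. We prove this by one Dehn surgery on a link, with no representation theory and no induction. The key lemma involves no group action, and reduces to the fact that $\mathbb Q^k$ contains at most $k$ pairwise orthogonal nonzero vectors. The same proof realises every $\mathbb Z[G]$-lattice as first homology modulo torsion.

## 1. Introduction

Manifolds and actions are smooth, and $G$ is a finite group. Homology has integer coefficients unless others are shown.

**Theorem A** (Bartel–Page [BP, Theorem 1.1 and §3]). *Let $W$ be a finitely generated $\mathbb Q[G]$-module. There is a closed connected oriented hyperbolic 3-manifold $M$, with a free action of $G$ by orientation-preserving isometries, such that $H_1(M;\mathbb Q)\cong W$ as $\mathbb Q[G]$-modules.*

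### Previous work

Cooper and Long [CL] proved the case $W=0$. As explained in [BP], their method covers those $W$ in which the multiplicity of each simple module is divisible by its multiplicity in $\mathbb Q[G]$.

The simplest proof of the general case that I know of is the one in the final version of [BP], which includes a simplification by Lenstra. It has four stages.

1. The theory of semisimple algebras with involution gives $\mathbb Q[G]=\mathbb Q[G]e+\mathbb Q[G](1-e^*)$ for every idempotent $e$, where $g^*=g^{-1}$.
2. This identity, an equivariant intersection computation and a genericity lemma in $\mathbb Q[G]$ give a surgery that replaces a free summand of $H_1(M;\mathbb Q)$ by $\mathbb Q[G]e$.
3. That surgery is iterated, together with another that creates free summands, until the homology is $W$.
4. A further surgery makes the manifold hyperbolic.

Bartel and Page also report, without details, that their referees know a proof of the non-hyperbolic statement by higher-dimensional surgery. Stage 4 can be replaced by the equivariant hyperbolisation theorem of Auckly, Kim, Melvin and Ruberman [AKMR]. The introduction to [AKMR] raises the problem of realising $\mathbb Z[G]$-modules.

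### What is new

We replace the four stages by one surgery, and obtain a stronger statement.

**Theorem B.** *Let $A$ be a finitely generated $\mathbb Z[G]$-module. There is a closed connected oriented hyperbolic 3-manifold $M$, with a free action of $G$ by orientation-preserving isometries, and a surjection of $\mathbb Z[G]$-modules*
$$H_1(M)\longrightarrow A$$
*with finite kernel. In particular, if $A$ is torsion-free as an abelian group, then $H_1(M)/\mathrm{torsion}\cong A$.*

Theorem A follows by taking $A$ to be the $\mathbb Z[G]$-span of a $\mathbb Q$-basis of $W$ and tensoring with $\mathbb Q$. The finite kernel cannot be removed in general (§5).

The simplification comes from one observation. For *any* framed link, surgery with the same coefficient $n$ on every component changes the rational first homology by killing exactly the span of the components, for all but finitely many $n$. Since the coefficients are equal, the surgery respects the symmetries of the framed link. Since the link is arbitrary, it can impose all the relations of $A$ at once, and it can be chosen hyperbolic from the start.

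The strategy of generic equivariant surgery on a cover of a connected sum of copies of $S^1\times S^2$ comes from [CL] and [BP]. Constraining slopes by the intersection form on the boundary goes back at least to Hatcher [H]. The positivity of a sum of rational squares, which we use directly, also underlies Lenstra's argument in stage 1.

## 2. Standard facts

The homological argument needs only the following form of Poincaré duality, often called "half lives, half dies".

**(D)** *Let $X$ be a compact oriented 3-manifold, and let $K$ be the kernel of $i_*\colon H_1(\partial X;\mathbb Q)\to H_1(X;\mathbb Q)$. Then the intersection form of $\partial X$ vanishes on $K$, and $\dim K=\frac12\dim H_1(\partial X;\mathbb Q)$.*

Indeed, $K$ consists of the classes $\partial z$ with $z\in H_2(X,\partial X;\mathbb Q)$, and $\partial z\cdot x=\pm\, z\cdot i_*x$. By Poincaré–Lefschetz duality, $x$ is therefore orthogonal to $K$ exactly when $i_*x=0$. So $K^\perp=K$, which gives both assertions.

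Two further classical results are used only to obtain the hyperbolic metric. Neither concerns group actions or the homology of surgered manifolds.

**(H1)** (Myers [M, Theorem 1.1], with Thurston's hyperbolisation of Haken manifolds [T1].) *Every nonempty link in a closed connected orientable 3-manifold is homotopic to a hyperbolic link, that is, one whose complement has a complete hyperbolic metric of finite volume.*

**(H2)** (Thurston [T2, Theorem 5.8.2]; see also [PP].) *After finitely many slopes are excluded on each boundary torus of a hyperbolic link exterior, every Dehn filling of all the boundary tori is a closed hyperbolic manifold.*

## 3. The surgery lemma

Let $Y$ be a closed connected oriented 3-manifold, and let $L\subset Y$ be a link with $k$ components. Let $X$ be the complement of an open tubular neighbourhood of $L$, and give $\partial X$ the boundary orientation. On the $i$-th boundary torus choose a meridian $\mu_i$ and a longitude $\lambda_i$, oriented so that $\mu_i\cdot\lambda_i=1$.

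For $n\in\mathbb Z$, let $Y_n$ be the Dehn filling of $X$ along the slopes
$$\lambda_1+n\mu_1,\ \dots,\ \lambda_k+n\mu_k .$$
Let $L_n\subset Y_n$ be the link formed by the cores of the new solid tori. Write $\langle L\rangle\subset H_1(Y)$ and $\langle L_n\rangle\subset H_1(Y_n)$ for the subgroups generated by the components of these links.

**Lemma.**

(a) *For every $n$, the inclusions of $X$ induce isomorphisms*
$$H_1(Y)/\langle L\rangle\ \cong\ H_1(X)/i_*H_1(\partial X)\ \cong\ H_1(Y_n)/\langle L_n\rangle .$$

(b) *The group $\langle L_n\rangle$ is finite for all but at most $k$ integers $n$.*

*Proof.* (a) The manifold $Y_n$ is obtained from $X$ by attaching 2-cells along curves in $\partial X$, and then 3-cells. So $H_1(X)\to H_1(Y_n)$ is onto, and its kernel lies in $i_*H_1(\partial X)$. The image of $H_1(\partial X)$ in $H_1(Y_n)$ is $\langle L_n\rangle$. This gives the second isomorphism. The first is proved in the same way, since $Y$ is the filling along the meridians.

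(b) Let $K$ be as in (D), and let $S_n\subset H_1(\partial X;\mathbb Q)$ be the span of the classes $\lambda_i+n\mu_i$. Both are $k$-dimensional subspaces of a $2k$-dimensional space, and both map to zero in $H_1(Y_n;\mathbb Q)$. If $K\cap S_n=0$, then all of $H_1(\partial X;\mathbb Q)=K\oplus S_n$ maps to zero, so $\langle L_n\rangle$ is finite.

For each $n$ with $K\cap S_n\ne0$, choose a nonzero vector $a(n)\in\mathbb Q^k$ such that
$$v_n=\sum_{i=1}^k a_i(n)\,(\lambda_i+n\mu_i)\in K .$$
If $m\neq n$ are two such integers, then (D) gives
$$0=v_n\cdot v_m=(n-m)\sum_{i=1}^k a_i(n)\,a_i(m).$$
So the nonzero vectors $a(n)$ are pairwise orthogonal for the standard positive definite inner product on $\mathbb Q^k$. There are therefore at most $k$ of them. ∎

## 4. Proof of Theorem B

**Generators.** Suppose that $G$ is generated by $s\ge1$ elements, and that the module $A$ is generated by $r$ elements. Let $N_0$ be the connected sum of $s$ copies of $S^1\times S^2$. Its fundamental group is free of rank $s$, so it has a connected regular cover $\widetilde N_0$ with deck group $G$.

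Form the connected sum $N$ of $N_0$ with $r$ more copies of $S^1\times S^2$. Perform the same connected sums on $\widetilde N_0$, at all lifts of the $r$ balls used. This gives a connected regular $G$-cover $p\colon Y\to N$, which we orient by lifting an orientation of $N$. The group $G$ permutes the $r|G|$ new summands freely, so
$$H_1(Y)\cong H_1(\widetilde N_0)\oplus\mathbb Z[G]^r .$$
Hence there is a surjection of $\mathbb Z[G]$-modules $\varphi\colon H_1(Y)\to A$.

**Relations.** Choose loops $c_1,\dots,c_t$ in $Y$, with $t\geq1$, whose classes generate the finitely generated abelian group $\ker\varphi$. By general position and (H1), the loops $p\circ c_j$ are homotopic to the components of a hyperbolic link $J\subset N$.

Lifting these homotopies shows that the $j$-th component of $J$ has a closed lift homotopic to $c_j$. Since $p$ is regular, it is trivial over a tubular neighbourhood of $J$, and the components of $L=p^{-1}(J)$ represent the classes $g[c_j]$ for $g\in G$ and $1\le j\le t$. As $\ker\varphi$ is $G$-invariant,
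$$\langle L\rangle=\ker\varphi .$$

**Surgery.** Choose a meridian and a longitude for each component of $J$ as in §3, and let $N_n$ be the corresponding surgeries on $N$. Lift the tubular neighbourhoods, meridians and longitudes to $L$, and form $X$ and $Y_n$ as in §3.

Each boundary torus of $X$ maps homeomorphically to a boundary torus of the exterior of $J$, carrying filling slope to filling slope. So $p|_X$ extends over the solid tori to a connected regular $G$-cover $Y_n\to N_n$.

By (H2) and part (b) of the Lemma, we can choose $n$ so large that $N_n$ is hyperbolic and $\langle L_n\rangle$ is finite. Put $M=Y_n$, with the metric and orientation lifted from $N_n$. The deck group $G$ acts freely on $M$ by orientation-preserving isometries. By part (a) of the Lemma,
$$H_1(M)/\langle L_n\rangle\ \cong\ H_1(Y)/\langle L\rangle\ =\ H_1(Y)/\ker\varphi\ \cong\ A .$$
These are isomorphisms of $\mathbb Z[G]$-modules, because $\varphi$ and the inclusions of $X$ into $Y$ and $M$ are $G$-equivariant. This proves Theorem B, and hence Theorem A. ∎

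## 5. Remarks

**The hyperbolic input.** If (H1) and (H2) are omitted, the proof gives both theorems without the metric, using only elementary algebraic topology.

For the metric, one can also manage with just the inputs used in [BP]: (H2), and the existence of a null-homotopic hyperbolic knot in every closed connected orientable 3-manifold. First construct $M$ without a metric. Then repeat the surgery step with $Y=M$ and with $J$ such a knot in $M/G$. This time $\langle L\rangle=0$, so the new first homology group surjects onto $H_1(M)$ with finite kernel.

**The finite kernel is necessary.** Let $G$ be cyclic of order 3, with a generator acting on $A=\mathbb Z/7$ as multiplication by 2. Suppose that $G$ acts, freely or not, on a closed connected oriented 3-manifold $M$ with $H_1(M)\cong A$. The action preserves orientation because $|G|$ is odd. It therefore preserves the nondegenerate linking form $b\colon A\times A\to\mathbb Q/\mathbb Z$. Then
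$$b(x,y)=b(2x,2y)=4b(x,y).$$
So $3b=0$, and also $7b=0$, whence $b=0$, a contradiction. Thus the realisation problem raised in [AKMR] cannot always be solved exactly by a closed oriented 3-manifold, while Theorem B always solves it up to a finite kernel.

**Actions with fixed points.** Let $G$ act effectively and preserving orientation on a closed connected oriented 3-manifold, and use this manifold in place of $\widetilde N_0$. The set $\Sigma$ of points with nontrivial stabiliser is a finite union of circles. So the connected sums can be made along free orbits of balls, and the loops $c_j$ can be chosen to miss $\Sigma$. Choose $J$ by general position in the manifold $(Y\smallsetminus\Sigma)/G$.

The Lemma involves no group, so it applies unchanged. We obtain a $G$-manifold with the same singular set, the same action near that set, and first homology surjecting equivariantly onto $A$ with finite kernel. This recovers, in integral form, the closed smooth case of the generalisation in [BP, §4].
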